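\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\init}{{\rm in}}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Ai}{Ai}

\title[Correlation and kinetic boundary behavior]{A correlation inequality and a short proof of the sharp boundary estimate for the kinetic Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Henderson, Lucertini, and Wang on the boundary behavior and time decay of the kinetic Fokker-Planck equation in a half-space with an absorbing wall. The theorem reduces to a bound on the probability that a random characteristic avoids the wall. We obtain this bound from a Gaussian tail estimate and a correlation inequality, which holds because two half-lines pointing the same way are nested.
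\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}
Let $\Omega=\{(x,v)\in\R^d\times\R^d: x_1>0\}$, and let $\gamma_-=\{x_1=0,\ v_1>0\}$ be the incoming part of its boundary. We consider
\begin{equation}\label{e.kfp}
\begin{cases}
(\partial_t+v\cdot\nabla_x)f=\Delta_v f &\text{ in } \R_+\times\Omega,\\
f=0 &\text{ on } \R_+\times\gamma_-,\\
f(0,\cdot)=f_\init\geq 0 &\text{ in } \Omega.
\end{cases}
\end{equation}
A tilde denotes reversal of the velocity: $\tilde g(x,v)=g(x,-v)$.

\subsection{Informal discussion of the main result}
Problem~\eqref{e.kfp} has an explicit positive steady solution $\phi=\phi(x_1,v_1)$, smooth in $\Omega$, with
\begin{equation}\label{e.phi}
\phi(x,v)\approx
\begin{cases}
x_1v_1^{-5/2}e^{-v_1^3/(9x_1)} &\text{ if } x_1\leq v_1^3,\\
x_1^{1/6} &\text{ if } x_1\geq |v_1|^3,\\
\sqrt{|v_1|} &\text{ if } x_1\leq -v_1^3.
\end{cases}
\end{equation}
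See \cite[Lemma~2.1]{GJW}, or Appendix~\ref{s.phi} for a direct verification. Our proof uses only one consequence of~\eqref{e.phi}, which can be read off each of its three lines:
\begin{equation}\label{e.lower}
\phi(x,v)\gtrsim\sqrt{|v_1|}\qquad\text{ whenever } v_1^3\leq 9x_1.
\end{equation}
In particular, \eqref{e.lower} applies whenever $v_1\leq0$.

Henderson, Lucertini, and Wang~\cite{HLW} showed that $f(t)$ is bounded by a multiple of $t^{-2d-1/2}\phi\int f_\init\tilde\phi$, up to a correction $\mu$ for fast particles, which do not have time to turn around. Their proof combines a kinetic Nash inequality, two Poincar\'e-type inequalities, a differential inequality for $\mu$, and a continuity argument for the energy. We prove their theorem without any of these tools. The main observation is that a particle that avoids the wall is, if anything, more likely to end up moving quickly away from it, and there $\phi$ is large.

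\subsection{Precise statement of the main result}\label{s.statement}
As in~\cite{HLW}, solutions with weighted $L^1$ data are understood by approximation. That is, $f_\init\tilde\phi\in L^1(\Omega)$, and $f(t)$ is the limit in $L^1_{\rm loc}(\Omega)$ of bounded classical solutions whose initial data converge to $f_\init$ in $L^1(\tilde\phi\,dx\,dv)$. By classical, we mean $C^2$ in $\R_+\times\Omega$ and continuous on $[0,\infty)\times(\Omega\cup\overline{\gamma_-})$. For well-posedness, see~\cite{HJJ,HJV,Zhu}.

The correction that comes out of our argument is
\begin{equation}\label{e.m}
m(t,x,v)=
\begin{cases}
e^{-tv_1/(9x_1)} &\text{ if } v_1\geq\sqrt t \text{ and } 9x_1\leq v_1^3,\\
0 &\text{ otherwise.}
\end{cases}
\end{equation}

\begin{Theorem}\label{t.main}
Let $\alpha=1/9$. There is a smooth function $\mu=\mu(t,x_1,v_1)$ with values in $[0,1]$ and
\begin{equation}\label{e.mu}
\mu\approx
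\begin{cases}
0 &\text{ if } v_1<\alpha\sqrt t \text{ or } x_1\geq |v_1|^3/\alpha,\\
1 &\text{ if } \alpha tv_1\leq x_1\leq\alpha v_1^3,\\
e^{-\alpha tv_1/x_1} &\text{ if } v_1\geq2\alpha\sqrt t \text{ and } x_1\leq\alpha tv_1,
\end{cases}
\end{equation}
such that every solution of~\eqref{e.kfp} can be written as $f=\phi h_1+t^{1/4}\mu h_2$ with
\begin{equation}\label{e.main}
\|h_i(t)\|_{L^\infty(\Omega)}\lesssim\frac1{t^{2d+1/2}}\Big(\int f_\init\,\tilde\phi\,dx\,dv+t^{1/4}\int f_\init\,\tilde\mu(t)\,dx\,dv\Big)
\end{equation}
for all $t>0$ and $i=1,2$. Moreover, the same decomposition and bound hold with any measurable function $\mu\gtrsim m$.
\end{Theorem}

This is \cite[Theorem~1.1]{HLW}, with an explicit $\alpha$ and with freedom in the choice of $\mu$. In that paper, the third line of~\eqref{e.mu} is printed with $v_1\geq\alpha\sqrt t$. A continuous $\mu$ needs a transition layer between the first and third lines, and the weight built in \cite[Lemma~4.3]{HLW} has one. Our factor $2$ records this layer. Nothing is lost by it: any nonnegative function obeying the three lines exactly as printed in~\cite{HLW}, with $\alpha=1/9$, satisfies $\mu\gtrsim m$, so the last sentence of the theorem applies to it.

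\subsubsection{Previous results}
H\"older regularity at the grazing set $\{x_1=v_1=0\}$, with any exponent below the critical one, was proved with barriers in~\cite{HJJ,HJV}. Rough coefficients are treated in~\cite{Silvestre,Zhu}. After~\cite{HLW}, sharp local regularity for more general equations and domains was obtained by Zhu~\cite{Zhu2} and by Kim and Weidner~\cite{KW1,KW2}. Bouin, Mischler, and Mouhot~\cite{BMM} found the optimal decay rates in the half-space for models with a velocity equilibrium.

The work closest to ours in method is that of Ramil~\cite{Ramil}. He derives two-sided bounds on the absorbed Langevin kernel in an interval, with time-dependent constants, from bounds on the survival probability. For the latter, he uses the $t^{-1/4}$ asymptotics for integrated Brownian motion from~\cite{GJW,IW}. Theorem~\ref{t.main} requires a bound that is uniform in time and in the starting point, over the whole half-space. We prove it directly, without those asymptotics.

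The devices that we combine are known. Bounding a killed kernel by two survival probabilities and the free kernel is standard. See~\cite{BGR} for stable processes, and \cite[Section~5.1]{ADL} for the splitting into three time intervals for integrated random walks. The probabilistic representation in Section~\ref{s.char} is developed for bounded domains in~\cite{LRR}. The idea of bounding a survival probability by optional stopping together with positive correlation is taken from the work of Denisov, Sakhanenko, and Wachtel~\cite{DSW} on one-dimensional random walks. Our Lemma~\ref{l.corr} is an elementary case of the Harris--FKG inequality, which is applied to integrated processes in~\cite{AD}. Our contribution is to notice that this idea, applied to the final velocity, gives Theorem~\ref{t.main} once it is supplemented by a single Gaussian tail bound. No result from these papers is used in the proof.

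\subsubsection{Generalizations}
The upper bound passes to convex spatial domains, because a path that stays in such a domain stays in each supporting half-space. On the other hand, the argument relies on the coefficients being constant. It also does not yield the kinetic Nash inequality of~\cite{HLW}, which is of independent interest.

\subsection{Organization of the paper}
Section~\ref{s.strategy} explains the idea on the heat equation. Section~\ref{s.char} proves the basic properties of the solution operator. Section~\ref{s.main} deduces Theorem~\ref{t.main} from a survival estimate, which is proved in Section~\ref{s.survival}.

\subsection{Notation}
We write $z=(x,v)$ and $\R_+=(0,\infty)$. Integrals with no stated domain are over $\Omega$. The constants in $\lesssim$ and $\approx$ depend only on $d$, once we fix the normalization of $\phi$ and the constant in $\mu\gtrsim m$. A superscript $1$ marks the first coordinate of a process, and $\E[Y;A]$ means $\E[Y\mathbf 1_A]$.

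\section{The strategy of the proof}\label{s.strategy}

\subsection{The heat equation on the half-line}
Let $B$ be a Brownian motion, and let $\tau$ be the first zero of $x+B$, where $x>0$. Raising the path $B$ favors both of the events $\{\tau>t\}$ and $\{B_t\geq\sqrt t\}$, so they are positively correlated. Since $x$ is a steady solution,
\[
x\geq\E[x+B_t;\tau>t]\geq\sqrt t\,\P(\tau>t,\ B_t\geq\sqrt t)\gtrsim\sqrt t\,\P(\tau>t).
\]
Now cut $[0,t]$ into thirds. After the first third, the remaining mass of a solution $h$ is $\lesssim t^{-1/2}\int yh_\init\,dy$. The second third turns mass into a uniform bound, at the cost of $t^{-1/2}$. The last third multiplies this bound by the survival probability. Together, these give the sharp estimate $h(t,x)\lesssim xt^{-3/2}\int yh_\init\,dy$.

\subsection{The kinetic setting}
We replace $x$ by $\phi$, and $\{B_t\geq\sqrt t\}$ by the event that the final normal velocity is below $-\sqrt t$. On this event, $\phi\gtrsim t^{1/4}$. Its probability is bounded below when $v_1\leq\sqrt t$, so the argument above applies there. For larger $v_1$, the weight $\mu$ is available, and it is enough to look at the position at a single time.

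\section{Random characteristics}\label{s.char}

Let $B$ be a Brownian motion in $\R^d$ with generator $\Delta$, so that $B^1_s$ has variance $2s$. For $z=(x,v)\in\R^{2d}$, define $Z_s=(X_s,V_s)$ and $\tau$ by
\[
V_s=v+B_s,\qquad X_s=x-\int_0^sV_r\,dr,\qquad\tau=\inf\{s\geq0:X^1_s\leq0\}.
\]
The $d$ coordinate pairs of $Z_s$ are independent and Gaussian, each with covariance matrix
\begin{equation}\label{e.cov}
\begin{pmatrix}2s^3/3&-s^2\\-s^2&2s\end{pmatrix}.
\end{equation}
For $z\in\Omega$, set
\[
S_tg(z)=\E[g(Z_t);\tau>t]\qquad\text{and}\qquad u_t(z)=S_t1(z)=\P(\tau>t).
\]
By the Markov property, $S_{t+s}=S_tS_s$.

\begin{Lemma}\label{l.basic}
Let $t>0$, and let $g,h\geq0$ be measurable functions on $\Omega$. Then:
\begin{enumerate}
\item[(i)] $\sup_\Omega S_tg\lesssim t^{-2d}\int g$;
\item[(ii)] $\int(S_tg)\,\tilde h=\int g\,\tilde{S_th}$;
\item[(iii)] $S_t\phi\leq\phi$;
\item[(iv)] if $f$ solves~\eqref{e.kfp}, then $f(t)=S_tf_\init$ almost everywhere.
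\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The matrix~\eqref{e.cov} has determinant $s^4/3$. Hence the density of $Z_t$ is $\lesssim t^{-2d}$.

(ii) Fix the path $B$. The map
\[
z\mapsto z'=(X_t,-V_t)=\Big(x-tv-\int_0^tB_r\,dr,\ -v-B_t\Big)
\]
preserves Lebesgue measure on $\R^{2d}$. The characteristic that starts at $z'$ and is driven by $B'_s=B_t-B_{t-s}$ is $Z'_s=(X_{t-s},-V_{t-s})$. It visits the same positions as $Z$ during $[0,t]$, so its exit time satisfies $\tau'>t$ exactly when $\tau>t$. Therefore,
\[
\int g(Z_t)\,\tilde h(z)\,\mathbf 1_{\{\tau>t\}}\,dz=\int\tilde g(z')\,h(Z'_t)\,\mathbf 1_{\{\tau'>t\}}\,dz'.
\]
Since $B'$ and $B$ have the same law on $[0,t]$, taking expectations gives $\int(S_tg)\tilde h=\int\tilde g\,S_th$. This is (ii).

(iii) and (iv) Let $w$ be either $\phi$ or a bounded classical solution. By It\^o's formula, $s\mapsto w(t-s,Z_s)$ has no drift before time $t\wedge\tau$. Exhaust $\Omega$ by relatively compact open sets, and let $\sigma_n$ be the minimum of $(1-1/n)t$ and the exit time of $Z$ from the $n$th set. Then $\sigma_n\uparrow t\wedge\tau$ and
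\[
w(t,z)=\E\,w(t-\sigma_n,Z_{\sigma_n}).
\]
For $w=\phi\geq0$, Fatou's lemma gives (iii).

When $X^1$ first reaches zero, its derivative $-V^1$ is nonpositive. Thus $Z_\tau\in\overline{\gamma_-}$, where classical solutions vanish. Dominated convergence now gives (iv) for bounded classical solutions. Finally, (ii) and (iii) show that $\int(S_tg)\tilde\phi\leq\int g\tilde\phi$. So $S_t$ is a contraction on $L^1(\tilde\phi\,dz)$, and (iv) passes to the limit for general data.
\end{proof}

\begin{Remark}
Even continuity at the grazing set is not needed for (iv), since almost surely $(X^1,V^1)$ never visits $(0,0)$. This classical fact~\cite{McKean} can be seen as follows. Fix $\varepsilon,\delta>0$. A visit during $[\varepsilon,t]$ forces, for every large $n$, that $|V^1_s|\leq\delta$ and $|X^1_s|\leq\delta/n$ at some $s\in[\varepsilon,t+1]\cap n^{-1}\mathbb Z$. By~\eqref{e.cov} and a union bound, the latter event has probability $\lesssim(t+1)\varepsilon^{-2}\delta^2$ for each $n$. Apply Fatou's lemma and let $\delta\to0$.
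\end{Remark}

\section{Statement of the main proposition and proof of the theorem}\label{s.main}

\subsection{The main proposition}
The boundary behavior is contained in the following estimate, which we prove in Section~\ref{s.survival}.

\begin{Proposition}\label{p.survival}
For all $t>0$ and $z\in\Omega$,
\[
u_{t/3}(z)\lesssim t^{-1/4}\phi(z)+m(t,z).
\]
\end{Proposition}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{t.main}]
{\bf Step one: the estimate.}
Let $\mu\gtrsim m$, and put $W=\phi+t^{1/4}\mu(t)$ and $T=t/3$. By Lemma~\ref{l.basic}(iv), $f(t)=S_TS_TS_Tf_\init$. We use the obvious bound $S_Tg\leq u_T\sup g$, then Lemma~\ref{l.basic}(i), and then Lemma~\ref{l.basic}(ii) with $h=1$:
\[
f(t)\leq u_T\,\sup_\Omega S_TS_Tf_\init\lesssim\frac{u_T}{t^{2d}}\int S_Tf_\init=\frac{u_T}{t^{2d}}\int f_\init\,\tilde u_T.
\]
Proposition~\ref{p.survival} gives $u_T\lesssim t^{-1/4}W$. Hence,
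\[
0\leq f(t)\lesssim\frac{W}{t^{2d+1/2}}\int f_\init\,\tilde W.
\]
The choice $h_1=h_2=f/W$ yields the decomposition and~\eqref{e.main}.

\medskip\noindent{\bf Step two: a smooth weight.}
Take a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,\alpha]$ and $1$ on $[2\alpha,\infty)$. Set
\[
\mu=e^{-\alpha tv_1/x_1}\,\chi\Big(\frac{v_1}{\sqrt t}\Big)\,\chi\Big(\frac{v_1^3}{x_1}\Big)\in[0,1].
\]
Both cutoffs equal $1$ where $m\neq0$, so $\mu\geq m$ and step one applies. In the first region of~\eqref{e.mu}, one of the cutoffs vanishes. In the second, $v_1\geq\sqrt t$ and $\mu=m\geq e^{-1}$. In the third, $v_1^3/x_1\geq v_1^2/(\alpha t)\geq4\alpha$, so both cutoffs equal $1$. This proves~\eqref{e.mu}.
\end{proof}

\section{The survival estimate: Proposition~\ref{p.survival}}\label{s.survival}

\subsection{The correlation inequality}

\begin{Lemma}\label{l.corr}
For all $z\in\Omega$, $T>0$, and $a\in\R$,
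\[
\P(\tau>T,\ V^1_T\leq a)\geq\P(\tau>T)\,\P(V^1_T\leq a).
\]
\end{Lemma}

\begin{proof}
Let $\xi=B^1_T$. The Brownian bridge $\beta_s=B^1_s-\frac sT\xi$, $0\leq s\leq T$, is independent of $\xi$, and
\[
X^1_s=x_1-sv_1-\int_0^s\beta_r\,dr-\frac{s^2}{2T}\,\xi,\qquad V^1_T=v_1+\xi.
\]
Fix $\beta$. Each of the events $\{\tau>T\}$ and $\{V^1_T\leq a\}$ is preserved when $\xi$ decreases. So each corresponds to a left half-line of values of $\xi$, possibly empty or all of $\R$. One of these half-lines contains the other. Therefore,
\[
\P(\tau>T,\ V^1_T\leq a\mid\beta)=\min\big\{\P(\tau>T\mid\beta),\ \P(V^1_T\leq a)\big\}\geq\P(\tau>T\mid\beta)\,\P(V^1_T\leq a).
\]
Averaging over $\beta$ finishes the proof.
\end{proof}

\subsection{The proof of the survival estimate}

\begin{proof}[Proof of Proposition~\ref{p.survival}]
Let $T=t/3$.

\medskip\noindent{\bf Case one: $v_1\leq\sqrt t$.}
If $\tau>T$ and $V^1_T\leq-\sqrt t$, then $\phi(Z_T)\gtrsim t^{1/4}$ by~\eqref{e.lower}. Lemma~\ref{l.basic}(iii) and Lemma~\ref{l.corr} give
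\[
\phi(z)\geq\E[\phi(Z_T);\tau>T]\gtrsim t^{1/4}\,\P(\tau>T,\ V^1_T\leq-\sqrt t)\geq t^{1/4}\,u_T(z)\,\P(B^1_T\leq-2\sqrt t).
\]
By Brownian scaling, the last probability is a positive absolute constant. Thus $u_T(z)\lesssim t^{-1/4}\phi(z)$.

\medskip\noindent{\bf Case two: $v_1>\sqrt t$ and $9x_1>tv_1$.}
If $v_1^3\leq9x_1$, then $t^{-1/4}\phi(z)\gtrsim1$ by~\eqref{e.lower}. Otherwise, $m(t,z)\geq e^{-1}$. In both situations, the claim follows from $u_T\leq1$.

\medskip\noindent{\bf Case three: $v_1>\sqrt t$ and $9x_1\leq tv_1$.}
The time $s=3x_1/v_1$ is at most $T$. By~\eqref{e.cov}, $X^1_s$ is Gaussian with mean $-2x_1$ and variance $2s^3/3=18x_1^3/v_1^3$. The Gaussian tail bound gives
\[
u_T(z)\leq\P(X^1_s>0)\leq\exp\Big(-\frac{(2x_1)^2}{36x_1^3/v_1^3}\Big)=e^{-v_1^3/(9x_1)}\leq e^{-tv_1/(9x_1)}.
\]
Since $9x_1\leq tv_1\leq v_1^3$, the right hand side equals $m(t,z)$.
\end{proof}

\appendix

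\section{The steady solution}\label{s.phi}

The function $\phi$ is usually expressed through confluent hypergeometric functions~\cite{GJW}. For completeness, we construct it in a form that makes~\eqref{e.phi} easy to check. The Airy function satisfies $\Ai''(y)=y\Ai(y)$, $\Ai'(+\infty)=0$, and $\Ai(y)\approx(1+y)^{-1/4}e^{-2y^{3/2}/3}$ for $y\geq0$; see \cite[Chapter~11]{Olver}. Define
\[
\phi(x,v)=x_1^{1/6}F(r),\qquad r=\frac{v_1}{(12x_1)^{1/3}},\qquad F(r)=\int_r^\infty e^{-2s^3/3}\Ai(s^2)\,ds>0.
\]
Then $F(r)=-e^{-2r^3/3}\big(r\Ai(r^2)+\Ai'(r^2)\big)$, because both sides have the same derivative and vanish at $+\infty$. It follows that
\[
F''=e^{-2r^3/3}\big(2r^2\Ai(r^2)-2r\Ai'(r^2)\big)=2rF-4r^2F',
\]
and so
\[
\Delta_v\phi-v\cdot\nabla_x\phi=12^{-2/3}x_1^{-1/2}\big(F''-2rF+4r^2F'\big)=0.
\]
The integrand defining $F$ is comparable to $(1+|s|)^{-1/2}e^{-4\max\{s,0\}^3/3}$. With $r_0=12^{-1/3}$, integration gives $F\approx r^{-5/2}e^{-4r^3/3}$ for $r\geq r_0$, $F\approx1$ for $|r|\leq r_0$, and $F\approx\sqrt{|r|}$ for $r\leq-r_0$. Since $4r^3/3=v_1^3/(9x_1)$, this is~\eqref{e.phi}. In particular, $\phi$ vanishes on $\gamma_-$.

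\begin{thebibliography}{99}

\bibitem{AD} F.~Aurzada and S.~Dereich. Universality of the asymptotics of the one-sided exit problem for integrated processes. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49, 2013. arXiv:1008.0485.

\bibitem{ADL} F.~Aurzada, S.~Dereich, and M.~Lifshits. Persistence probabilities for an integrated random walk bridge. arXiv:1205.2895, 2012.

\bibitem{BGR} K.~Bogdan, T.~Grzywny, and M.~Ryznar. Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. {\em Ann. Probab.}, 38:1901--1923, 2010.

\bibitem{BMM} \'E.~Bouin, S.~Mischler, and C.~Mouhot. Optimal decay rates for linear kinetic equations in the half-space. arXiv:2507.10506, 2025.

\bibitem{DSW} D.~Denisov, A.~Sakhanenko, and V.~Wachtel. First-passage times for random walks with nonidentically distributed increments. {\em Ann. Probab.}, 46:3313--3350, 2018.

\bibitem{GJW} P.~Groeneboom, G.~Jongbloed, and J.~A. Wellner. Integrated Brownian motion, conditioned to be positive. {\em Ann. Probab.}, 27:1283--1303, 1999.

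\bibitem{HLW} C.~Henderson, G.~Lucertini, and W.~Wang. A kinetic Nash inequality and precise boundary behavior of the kinetic Fokker-Planck equation. arXiv:2407.08785, 2024.

\bibitem{HJJ} H.~J. Hwang, J.~Jang, and J.~Jung. The Fokker-Planck equation with absorbing boundary conditions in bounded domains. {\em SIAM J. Math. Anal.}, 50:2194--2232, 2018.

\bibitem{HJV} H.~J. Hwang, J.~Jang, and J.~J.~L. Vel\'azquez. The Fokker-Planck equation with absorbing boundary conditions. {\em Arch. Ration. Mech. Anal.}, 214:183--233, 2014.

\bibitem{IW} Y.~Isozaki and S.~Watanabe. An asymptotic formula for the Kolmogorov diffusion and a refinement of Sinai's estimates for the integral of Brownian motion. {\em Proc. Japan Acad. Ser. A}, 70:271--276, 1994.

\bibitem{KW1} K.~Kim and M.~Weidner. Sharp regularity near the grazing set for kinetic Fokker-Planck equations. arXiv:2603.04121, 2026.

\bibitem{KW2} K.~Kim and M.~Weidner. Boundary Harnack estimates of optimal order for kinetic Fokker-Planck equations. arXiv:2606.10185, 2026.

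\bibitem{LRR} T.~Leli\`evre, M.~Ramil, and J.~Reygner. A probabilistic study of the kinetic Fokker-Planck equation in cylindrical domains. {\em J. Evol. Equ.}, 22, 2022. arXiv:2010.10157.

\bibitem{McKean} H.~P. McKean. A winding problem for a resonator driven by a white noise. {\em J. Math. Kyoto Univ.}, 2:227--235, 1963.

\bibitem{Olver} F.~W.~J. Olver. {\em Asymptotics and Special Functions}. Academic Press, 1974.

\bibitem{Ramil} M.~Ramil. Explicit two-sided estimates and exact boundary regularity for the kinetic Fokker-Planck equation. arXiv:2209.02378.

\bibitem{Silvestre} L.~Silvestre. H\"older estimates for kinetic Fokker-Planck equations up to the boundary. {\em Ars Inven. Anal.}, 2022.

\bibitem{Zhu} Y.~Zhu. Regularity of kinetic Fokker-Planck equations in bounded domains. {\em Ann. H. Lebesgue}, 7:1323--1366, 2024.

\bibitem{Zhu2} Y.~Zhu. Sharp boundary regularity properties for hypoelliptic kinetic equations. Preprint, 2025.

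\end{thebibliography}

\end{document}
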